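\documentclass[letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,titlesec}
\usepackage[margin=1in]{geometry}

\titleformat{\subsection}[runin]
  {\normalfont\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pos}{pos}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BunBb}{\overline{\Bun}_B}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
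\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{Local acyclicity on Drinfeld's compactification by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

Campbell used a resolution of singularities by stable maps to show that the twisted intersection cohomology sheaf of Drinfeld's compactification is universally locally acyclic over $\Bun_G$, in an explicit range of degrees and defects. We give a short proof which needs neither a resolution nor the decomposition theorem. Regluing a bundle near finitely many points away from the defect shows that, throughout this range, the compactification is a product with $\Bun_G$ locally in the smooth topology.

\end{abstract}

\section{Introduction}

\subsection{} We work over an algebraically closed field $k$ of any characteristic. Throughout, $X$ is a smooth connected projective curve of genus $g$, and $G$ is a connected reductive group whose derived group is simply connected. Choose a maximal torus and a Borel subgroup $T \subset B \subset G$. The coweight lattice is denoted by $\Lambda$, the submonoid generated by the positive coroots by $\Lambda^{\pos}$, and the stack of $H$-bundles on $X$ by $\Bun_H$. A \emph{sheaf} is a constructible $\ell$-adic complex with $\ell$ invertible in $k$ or, in characteristic zero, a holonomic complex of $\mathscr{D}$-modules.

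\subsection{} The subject of this paper is Theorem 4.2.1 of \cite{C}, first stated by Gaitsgory as Proposition 7.9 of \cite{G}. It says that the twisted intersection cohomology sheaf of Drinfeld's compactification $\BunBb$ is universally locally acyclic (ULA) over $\Bun_G$ wherever the degree is antidominant enough compared with the defect. Campbell constructs a resolution of $\BunBb$ out of stable maps and shows that its boundary has normal crossings, with strata smooth over $\Bun_G$ in this range. He then estimates a singular support on the resolution and returns to $\BunBb$ by the decomposition theorem.

We prove the result directly, for all twistings and with the same bound $2g-2$: see Theorem \ref{main}, and Remark \ref{sign} for a sign in the hypothesis. The resolution, which is of independent interest, is neither used nor reconstructed.

The idea is that a point of $\BunBb$ is an ordinary $B$-bundle away from its defect, so that it can be reglued there without affecting the defect. In the range of the theorem, such regluings realize every first-order deformation of the underlying $G$-bundle. Performing them over a smooth chart $S$ of $\BunBb$, we obtain smooth morphisms over $\Bun_G$
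\[ \BunBb \longleftarrow W \longrightarrow \Bun_G \times S. \]
This already proves the untwisted theorem. To handle the twist we need only compare the orders of vanishing of two functions.

\subsection{} The closest precedent for our method is the proof by Braverman and Gaitsgory that the intersection cohomology sheaf is ULA over $\Bun_T$ (Theorem 5.1.5 of \cite{BG}), which Lysenko adapted to the twisted setting in \cite{Ly}. They propagate generic local acyclicity by means of modifications away from the defect, and the idea of using such modifications is theirs. Here we let the modification vary in a family through the identity, which yields a product decomposition. Producing deformations of a bundle by regluing is familiar from uniformization (see e.g. \cite{DS}), and our treatment of the twist is a local variant of Rosenlicht's lemma on units of a product \cite{R}.

Campbell's method was extended to Iwahori level structures by Yang \cite{Y}. Related statements have since been proved using Zastava spaces. Lin obtains a parabolic analogue of a consequence of the theorem in Section 5 of \cite{Lin}. Over $\mathbb{C}$, F{\ae}rgeman and Kj{\ae}rsgaard \cite{FK} bound the singular support of the untwisted extension by zero by the conormal bundles of the defect strata. The argument below uses no local model or stratification, and no information about the singularities of $\BunBb$.

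\section{Regluing away from the defect}

\subsection{} We begin by reviewing what we need from Section 1.2 of \cite{BG}. The stack $\BunBb$ is algebraic and locally of finite type. Its $S$-points are triples $(\sP_G,\sP_T,\kappa)$ on $X \times S$, consisting of a $G$-bundle, a $T$-bundle, and maps
\[ \kappa^{\check{\lambda}} : \check{\lambda}(\sP_T) \longrightarrow V^{\check{\lambda}}_{\sP_G}, \]
where $\check{\lambda}$ runs over the dominant weights and $V^{\check{\lambda}}$ is the Weyl module. These maps must satisfy the Pl\"ucker relations and be nonzero on each geometric fiber of $X \times S \to S$. Write $\pb : \BunBb \to \Bun_G$ for the projection.

Triples satisfying the Pl\"ucker relations make sense over any open subset of $X \times S$, and they can be glued along open covers. The \emph{defect locus} of a triple is the closed set where some $\kappa^{\check{\lambda}}$ vanishes. A triple with empty defect locus is the same thing as a $B$-bundle. In particular, the smooth stack $\Bun_B$ is open in $\BunBb$.

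For a $k$-point of $\BunBb$ the defect locus is finite, and the $B$-reduction on its complement extends uniquely to a reduction $\sP_B$ of $\sP_G$ on $X$, called the \emph{saturation}. The $T$-bundle induced by $\sP_B$ is $\sP_T(D)$, where the \emph{defect} $D$ is the $\Lambda^{\pos}$-valued divisor such that $\langle \check{\lambda},D \rangle$ is the divisor of zeros of $\kappa^{\check{\lambda}}$.

\begin{definition}

A $k$-point of $\BunBb$ is \emph{unobstructed} if its saturation satisfies $H^1(X,(\fg/\fb)_{\sP_B}) = 0$.

\end{definition}

\subsection{} The following construction is the main step of the proof.

\begin{proposition}
\label{reglue}

Let $\eta : S \to \BunBb$ be a morphism from a scheme of finite type, and let $s \in S(k)$ be a point such that $\eta(s)$ is unobstructed. Then there exist $n \geq 0$, a point $x \in X^n(k)$, an open neighborhood $W \subset X^n \times S$ of $(x,s)$, and a morphism $f : W \to \BunBb$ with the following properties, where $\pi : W \to S$ is the projection:
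\begin{enumerate}
\item[(i)] $f$ is isomorphic to $\eta \circ \pi$ on $W \cap (\{ x \} \times S)$;
\item[(ii)] $f^{-1}(\Bun_B) = (\eta \circ \pi)^{-1}(\Bun_B)$;
\item[(iii)] the restriction of $\pb \circ f$ to $W \cap (X^n \times \{ s \})$ is smooth at $(x,s)$.
\end{enumerate}

\end{proposition}

\begin{proof}

Let $\sP_G$ and $\sP_B$ be the $G$-bundle and the saturation of $\eta(s)$. By a \emph{path} we mean a morphism $e : \A^1 \setminus \{ 1 \} \to B$ with $e(0) = 1$. The root subgroups of $B$ give paths, as do the maps $a \mapsto \nu(1-a)$ for $\nu \in \Lambda$. Hence the derivatives $e'(0)$ of paths span $\fb$.

\emph{Choice of $x$.} Off its defect locus, $\eta$ is a $B$-bundle. This bundle is Zariski locally trivial, because $B$ is an iterated extension of copies of $\mathbb{G}_a$ and $\Gm$. For each $z \in X(k)$ outside the defect locus of $\eta(s)$, fix a trivialization on a neighborhood of $(z,s)$ in $X \times S$, and a uniformizer $t_z \in k(X)$ at $z$. For $v \in \fb$ we can then regard $v/t_z$ as a polar part of $\fb_{\sP_B}$ at $z$, which has a class $[v/t_z] \in H^1(X,\fb_{\sP_B})$.

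We claim that there are distinct such points $x_1,\dots,x_n$ and paths $e_1,\dots,e_n$ for which the classes
\begin{equation}
\label{classes}
[e_i'(0)/t_i], \qquad \text{where } t_i := t_{x_i},
\end{equation}
span $H^1(X,\fb_{\sP_B})$. Indeed, if the classes chosen so far do not span, then by Serre duality they are annihilated by some nonzero $\phi \in H^0(X,\fb^*_{\sP_B} \otimes \omega_X)$. Take a new point $z$ outside the defect locus with $\phi(z) \neq 0$. Some path $e$ satisfies $\Res_z \langle \phi,e'(0)/t_z \rangle \neq 0$, so adding $[e'(0)/t_z]$ enlarges the span. This proves the claim, and we put $x = (x_1,\dots,x_n)$. Since $\eta(s)$ is unobstructed, the images of the classes (\ref{classes}) span $H^1(X,\fg_{\sP_G})$.

\emph{Construction of $f$.} Write $z$ and $y = (y_1,\dots,y_n)$ for the first two coordinates on $X \times X^n \times S$, and consider the closed subsets
\[ \Delta_i := \{ z = x_i \} \cup \{ z = y_i \}. \]
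For $1 \leq i \leq n$, choose an open neighborhood $\Omega_i$ of $(x_i,x,s)$ so small that
\begin{itemize}
\item $\Omega_i$ lies over the domain of the trivialization fixed at $(x_i,s)$, and misses $\Delta_j$ for $j \neq i$;
\item $t_i(z)$ and $t_i(y_i)$ are regular on $\Omega_i$, and both $t_i(z)$ and $t_i(z) - t_i(y_i)$ are invertible on $\Omega_i \setminus \Delta_i$.
\end{itemize}
The second condition can be met because $t_i$ is \'etale at $x_i$, so that $t_i(z) - t_i(y_i)$ is a local equation for the diagonal. It allows us to define
\[ \gamma_i := e_i\!\left( \frac{t_i(y_i)}{t_i(z)} \right) : \Omega_i \setminus \Delta_i \longrightarrow B. \]

Let $W \subset X^n \times S$ be the complement of the image of $\bigcup_i (\Delta_i \setminus \Omega_i)$. It is open because $X$ is proper, and it contains $(x,s)$ because the fiber of $\Delta_i$ over this point is $\{ x_i \}$. From now on we restrict everything to $X \times W$. There we have $\Delta_i \subset \Omega_i$, so $X \times W$ is covered by $\Omega_1,\dots,\Omega_n$ and the complement $\Omega_0$ of $\bigcup_i \Delta_i$. Moreover, $\Omega_i \cap \Omega_j \subset \Omega_0$ whenever $i \neq j$.

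Let $\tau$ be the triple on $X \times W$ classified by $\eta \circ \pi$. For $i \geq 1$ we have identified $\tau|_{\Omega_i}$ with the trivial $B$-bundle, so $\gamma_i$ is an automorphism of $\tau$ over $\Omega_0 \cap \Omega_i$. Put $\gamma_0 = 1$. The automorphisms $\gamma_i^{-1}\gamma_j$ over the intersections $\Omega_i \cap \Omega_j$, $i \neq j$, form a cocycle, and we use it to glue the $\tau|_{\Omega_i}$ into a new triple on $X \times W$. Being locally isomorphic to $\tau$, the new triple has the same defect locus. It therefore defines a morphism $f : W \to \BunBb$ satisfying (ii). On the subscheme $y = x$ we have $\gamma_i = e_i(0) = 1$, which gives (i).

\emph{Proof of} (iii). Consider the tangent vector $\Spec k[\epsilon]/(\epsilon^2) \to X^n \times \{ s \}$ at $(x,s)$ given by $t_i(y_i) = \epsilon$ and $y_j = x_j$ for $j \neq i$. Along it we have
\[ \gamma_i = 1 + \epsilon \, e_i'(0)/t_i, \qquad \gamma_j = 1 \quad (j \neq i). \]
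The resulting first-order deformation of $\sP_G$ is thus classified, up to sign, by the image of $[e_i'(0)/t_i]$ in $H^1(X,\fg_{\sP_G})$. These images span, so the differential $T_x(X^n) \to H^1(X,\fg_{\sP_G})$ is surjective. As $X^n$ and $\Bun_G$ are smooth, (iii) follows.

\end{proof}

\subsection{} Recall the fiberwise criterion for smoothness. Let $h : Y_1 \to Y_2$ be a morphism over a base $Y_0$, all three being locally of finite type over $k$, and assume that $Y_1$ is flat over $Y_0$. If the map induced by $h$ on the fibers over a point of $Y_0$ is smooth at $w$, then $h$ is smooth at $w$. Indeed, $h$ is flat at $w$ by Th\'eor\`eme 11.3.10 of \cite{EGA}, and its fiber is smooth at $w$. By passing to an atlas, we may allow $Y_2$ to be an algebraic stack.

\begin{corollary}
\label{product}

If $\eta$ is smooth in Proposition \ref{reglue}, then both
\[ f : W \longrightarrow \BunBb \qquad \text{and} \qquad (\pb \circ f,\pi) : W \longrightarrow \Bun_G \times S \]
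are smooth at $(x,s)$.

\end{corollary}

\begin{proof}

The scheme $W$ is flat over both $X^n$ and $S$. By (i) and the criterion over $X^n$, the map $W \to X^n \times \BunBb$ is smooth at $(x,s)$, and hence so is $f$. For the second map, use (iii) and the criterion over $S$.

\end{proof}

\section{Twistings and local acyclicity}

\subsection{} \label{formal} We will use the following formal properties of sheaves ULA over a smooth stack $\sZ$.
\begin{enumerate}
\item[(a)] If $h : Y' \to Y$ is a smooth surjection over $\sZ$, then $\mathscr{F}$ is ULA if and only if $h^*\mathscr{F}$ is ULA.
\item[(b)] The ULA property is preserved by tensor product with a rank one local system, and by direct image along a finite morphism over $\sZ$.
\item[(c)] For any sheaf on a scheme $S$ of finite type over $k$, its inverse image on $\sZ \times S$ is ULA over $\sZ$.
\end{enumerate}
For $\ell$-adic sheaves see Section 5.1 of \cite{BG}, and Corollaire 2.16 of \cite{D} for (c). For $\mathscr{D}$-modules one may read ``ULA'' throughout as ``noncharacteristic over $\sZ$,'' which implies local acyclicity. The three properties then follow from the usual behavior of characteristic varieties under these operations. Cohomological shifts play no role, and we omit them.

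\subsection{} \label{twist} Fix a \emph{twisting} $c$, meaning a multiplicative rank one local system on $\Gm$. Let $\sL$ be the line bundle on $\BunBb$ with fibers
\[ \det R\Gamma(X,\fg_{\sP_G})^{-1} \otimes \det R\Gamma(X,\fg_{\sP_T}). \]
Over $\Bun_B$ the bundle $\fg_{\sP_G}$ is filtered with associated graded $\fg_{\sP_T}$, which gives a trivialization $\sigma$ of $\sL$ there. Nothing else about the pair $(\sL,\sigma)$ will be used.

Write $\sL^{\times}$ for the complement of the zero section, so that $\sigma$ identifies $\sL^{\times}|_{\Bun_B}$ with $\Bun_B \times \Gm$. The twisted intersection cohomology sheaf $\IC^c$ is obtained by pulling $c$ back to this product and taking the intermediate extension to $\sL^{\times}$. We say that it is ULA on an open substack of $\BunBb$ if it is so on the preimage in $\sL^{\times}$. When $c$ is trivial, this is equivalent by (a) to the same property for $\IC_{\BunBb}$.

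We normalize the degree $\lambda \in \Lambda$ of a $T$-bundle by $\deg \check{\lambda}(\sP_T) = \langle \check{\lambda},\lambda \rangle$. For $\mu \in \Lambda^{\pos}$, let $\overline{\Bun}^{\lambda}_{B,\leq \mu}$ be the open substack where $\sP_T$ has degree $\lambda$ and the defect has degree at most $\mu$.

\begin{theorem}
\label{main}

For any twisting $c$, the sheaf $\IC^c$ is ULA over $\Bun_G$ on a neighborhood of every unobstructed point. In particular, it is ULA over $\Bun_G$ on $\overline{\Bun}^{\lambda}_{B,\leq \mu}$ provided that
\begin{equation}
\label{bound}
\langle \check{\alpha},\lambda + \mu' \rangle > 2g-2 \quad \text{for every negative root } \check{\alpha} \text{ and every } 0 \leq \mu' \leq \mu.
\end{equation}

\end{theorem}

\begin{remark}
\label{sign}

In the arXiv text of \cite{C} the hypothesis is printed with $\lambda - \mu'$. That expression serves there as the degree of the saturation (denoted $\lambda_X$ in the proof of Proposition 4.1.1). With the normalization above this degree is $\lambda + \mu'$, so (\ref{bound}) is the hypothesis used in \emph{loc. cit.}

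The statement with the opposite sign would be false. Take $G = \SL_2$, $X = \mathbb{P}^1$, $\lambda = 0$, and $\mu$ twice the simple coroot, so that the inequalities for $\lambda - \mu'$ hold. Here $\overline{\Bun}^{\lambda}_{B,\leq \mu}$ is smooth. It is proper over the connected open substack of bundles $\mathscr{O}(m) \oplus \mathscr{O}(-m)$ with $m = 0,1,2$, and the fibers are $\mathbb{P}^1$, $\mathbb{P}^1$, $\mathbb{P}^2$. Thus its constant sheaf is not ULA.

\end{remark}

\subsection{} The next lemma shows that a twist does not disturb a product structure. Let $A$ be a smooth connected variety with a $k$-point $x$, and let $S$ be a scheme of finite type with a smooth open subscheme $S^{\circ}$. Let $W \subset A \times S$ be an open subscheme containing $\{ x \} \times S$, with projection $\pi : W \to S$. Denote by $\jmath$ the inclusion of $W^{\circ} := \pi^{-1}(S^{\circ})$ into $W$.

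\begin{lemma}
\label{unit}

Let $q : W \to \sZ$ be a morphism to a smooth stack such that $(q,\pi) : W \to \sZ \times S$ is smooth. Then for any $u : W^{\circ} \to \Gm$, the sheaf $\jmath_{!*}(u^*c)$ is ULA over $\sZ$.

\end{lemma}

\begin{proof}

Let $S'$ be the normalization of the reduced closure of $S^{\circ}$. The map $S' \to S$ is finite and is an isomorphism over $S^{\circ}$, and the hypotheses are stable under base change along it. Direct image along the finite map $W \times_S S' \to W$ is $t$-exact, so it carries the intermediate extension of $u^*c$ to $\jmath_{!*}(u^*c)$. By property (b) of \S\ref{formal}, we may therefore assume that $S$ is normal and that $S^{\circ}$ is dense. Then $W$ is normal as well.

Let $u_0 : S^{\circ} \to \Gm$ be the restriction of $u$ to $\{ x \} \times S^{\circ}$. We claim that $v := u/\pi^*u_0$ extends to a unit on $W$. By normality, it is enough to check this at a point $w \notin W^{\circ}$ of codimension one. Since $\pi$ is flat and $S^{\circ}$ is dense, $R := \mathscr{O}_{S,\pi(w)}$ is a discrete valuation ring. Let $\varpi$ be a uniformizer. The scheme $W_R := W \times_S \Spec R$ is open in $A \times \Spec R$, so it is regular, and its closed fiber is an integral divisor with equation $\varpi$. As $u$ is invertible off this divisor, we have $u = \varpi^m u_1$ for an integer $m$ and a unit $u_1$ on $W_R$. Restricting to the section $\{ x \} \times \Spec R$ shows that $u_0 \in \varpi^m R^{\times}$. Hence $v$ is a unit on $W_R$, and the claim follows.

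Since $c$ is multiplicative, $u^*c \cong v^*c \otimes \pi^*u_0^*c$ on $W^{\circ}$. Intermediate extension commutes with smooth inverse image and with tensor product by a rank one local system on $W$. Therefore
\[ \jmath_{!*}(u^*c) \cong v^*c \otimes \pi^*\mathscr{F}, \]
where $\mathscr{F}$ is the intermediate extension of $u_0^*c$ to $S$. Now $\pi$ factors through the smooth map $(q,\pi)$, so $\pi^*\mathscr{F}$ is ULA over $\sZ$ by (c) and (a). We conclude by (b).

\end{proof}

\subsection{} It remains to apply the lemma to the chart constructed in Section 2.

\begin{proof}[Proof of Theorem \ref{main}]

Write a given unobstructed point as $\eta(s)$, where $\eta : S \to \BunBb$ is smooth and $S$ is a scheme of finite type. Note that $S^{\circ} := \eta^{-1}(\Bun_B)$ is smooth. Take $x$, $W$ and $f$ as in Proposition \ref{reglue}. Shrink $W$ around $(x,s)$ so that both maps of Corollary \ref{product} are smooth and $f^*\sL$ has a trivialization $\sigma'$. After replacing $S$ by the open set $\{ s' : (x,s') \in W \}$ and $W$ by the preimage of this set, we also have $\{ x \} \times S \subset W$.

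By (ii) we have $f^{-1}(\Bun_B) = W^{\circ}$, and on this open set $\sigma' = u \cdot f^*\sigma$ for some unit $u$. The trivialization $\sigma'$ defines a smooth map $W \times \Gm \to \sL^{\times}$ onto the preimage of the open substack $f(W)$. The inverse image of $\IC^c$ under this map is $\jmath_{!*}(u^*c) \boxtimes c$. Lemma \ref{unit}, with $A = X^n$ and $q = \pb \circ f$, shows that the first factor is ULA over $\Bun_G$. By (a) and (b), so is $\IC^c$ on the neighborhood $f(W)$ of $\eta(s)$. This proves the first assertion.

Now assume (\ref{bound}), and consider a $k$-point of $\overline{\Bun}^{\lambda}_{B,\leq \mu}$ whose defect $D$ has degree $\mu'$. The bundle $(\fg/\fb)_{\sP_B}$ is filtered with subquotients $\check{\alpha}(\sP_T(D))$, where $\check{\alpha}$ runs over the negative roots. These line bundles have degrees $\langle \check{\alpha},\lambda + \mu' \rangle > 2g-2$, so their first cohomology vanishes. Every $k$-point of $\overline{\Bun}^{\lambda}_{B,\leq \mu}$ is thus unobstructed, and the second assertion follows from the first.

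\end{proof}

\end{document}
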